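\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hc}{H_{\mathrm{cont}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\dist}{dist}

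\title[Lifting Lie group actions to continuous trace algebras]{Lifting actions of connected Lie groups\\ to continuous trace $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every action of a compact connected Lie group~$K$ on the spectrum of a stable continuous trace algebra lifts to an action of one crossed module, which extends the universal cover of~$K$ by a torus of the least possible dimension. We compute its equivariant Brauer and Picard groups. We then determine all connected Lie groups for which such a lifting theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

In the operator algebraic approach to T-duality, a spacetime~$P$ with a flux $\delta\in H^3(P,\Z)$ is encoded in the stable continuous trace $\mathrm{C}^*$-algebra~$A$ with spectrum~$P$ and Dixmier--Douady class~$\delta$. Its dual is a crossed product~\cite{MR1,MR2}. To form it, one must first lift a group action from~$P$ to~$A$. Crocker, Kumjian, Raeburn and Williams~\cite{CKRW} described the obstructions to this and showed that actions of~$\R$ always lift. For a principal $\T^n$-bundle, there is a lifting to~$\R^n$ exactly when $\delta$ vanishes on the orbits~\cite{MR2}. The remaining cases lead to non-associative algebras~\cite{BHM}.

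Meyer and Pennig~\cite{MP} removed this obstruction. They found a crossed module extension of~$\R^n$, depending only on~$n$, to which every action of~$\T^n$ lifts, whatever $P$ and~$\delta$ are. They also computed its equivariant Brauer and Picard groups.

For non-Abelian groups, the closest results known to us concern gerbes on manifolds. Murray, Roberts, Stevenson and Vozzo~\cite{MRSV} show that the gerbe of a string structure on a principal bundle is equivariant for the string $2$-group. Bunk, M\"uller and Szabo~\cite{BMS} attach a $2$-group of symmetries to any gerbe on a manifold with an action of a connected Lie group. Their $2$-group depends on the manifold and the gerbe, and it contains all line bundles on the manifold. We ask instead which connected Lie groups admit a \emph{single} crossed module that serves for all spaces and all fluxes.

Our first result is that all compact connected Lie groups~$K$ do. Write the universal cover as $\tilde K=\R^n\times S$ with compact~$S$. Let $Z$ be the torus dual to $H^3(K,\Z)/\text{torsion}$. We construct a crossed module of Polish groups $\cH_K=(\partial\colon N\to H)$ with an exact sequence
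\[
1\to Z\to N\xrightarrow{\partial}H\to\tilde K\to1.
\]
Any action of~$K$ on a second countable, locally compact space~$P$ lifts to a strict, continuous action of~$\cH_K$ on any stable continuous trace algebra over~$P$ (Theorem~\ref{the:lift}). The torus~$Z$ acts by the characters given by pulling back~$\delta$ along the orbit maps, and no compact group of smaller dimension can take its place (Theorem~\ref{the:minimal}). The liftings are classified by an exact sequence ending in
\[
H^2(P,\Z)\to C(P/K,\Omega^2\R^n)\to\Br_{\cH_K}(P)\to H^3(P,\Z)\to0,
\]
where $\Omega^k\R^n=(\Lambda^k\R^n)^*$ (Theorem~\ref{the:sequence}). So the lifting is unique up to equivalence if $K$ is semisimple or a unitary group. The case $K=\T^n$ corresponds to \cite[Theorems 4.3 and~4.4]{MP}. The groups $N$ and~$H$ are infinite-dimensional in general. We show that $H$ cannot be a finite-dimensional Lie group if $K$ is non-Abelian.

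Our second result answers the question for every connected Lie group~$G$ (Theorem~\ref{the:classification}). Let $K\subseteq G$ be a maximal compact subgroup. One crossed module lifts all actions of~$G$ if and only if
\begin{equation}\label{eq:condition}
\dim G/K\le1,\qquad\text{or}\qquad\dim G/K=2\ \text{ and $\pi_1(G)$ is finite.}
\end{equation}
Here we require only that $H$ is first countable and that paths in~$G$ lift to~$H$. This covers all locally trivial extensions of~$G$ by Banach or Fr\'echet Lie groups. Thus there is a lifting theorem for $K\times\R$, but none for $\R^3$, $\T\times\R^2$ or $\mathrm{SL}_2(\R)$. The counterexamples have non-compact spectrum, which cannot be avoided in this generality (Proposition~\ref{pro:compact_spectrum}).

For the existence proofs, we twist the obstruction theory of~\cite{MP} by a multiplicative gerbe on~$S$, as in \cite{CJMSW,SP}. We then pass to Borel cocycles and make the action strict by combining Moore's dimension shifting~\cite{Moore} with the Packer--Raeburn trick~\cite{PR}. The non-existence proof is geometric. If \eqref{eq:condition} fails, we build a $G$-space whose orbits contain larger and larger surfaces, all within one compact set. An action of~$H$ bounds the flux enclosed by these surfaces, whereas the flux may be prescribed freely.

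\section{Crossed module extensions of Lie groups}

Throughout, $P$ is a second countable, locally compact Hausdorff space, and $H^k(P)$ is its integral \v{C}ech cohomology. An \emph{algebra over~$P$} is a separable continuous trace $\mathrm{C}^*$-algebra~$A$ with spectrum~$P$. Its Dixmier--Douady class is~$\delta(A)$. The groups $\Aut(A)$ and $UM(A)$ are Polish in the point-norm and strict topologies. Borel homomorphisms between Polish groups are continuous, and continuous surjective ones are open. Lie groups are finite-dimensional from now on. We write $\e(t)=\exp(2\pi\mathrm{i}t)$, and $d$ is the coboundary map of group cohomology.

\begin{definition}
A \emph{crossed module}~$\cH$ of Polish groups is a continuous homomorphism $\partial\colon N\to H$ with a continuous action~$c$ of~$H$ on~$N$ by automorphisms, such that $\partial(c_h(n))=h\partial(n)h^{-1}$ and $c_{\partial n}(n')=nn'n^{-1}$. It is an \emph{extension} of a connected Lie group~$L$ by a compact group~$Z$ if we are given an exact sequence of continuous homomorphisms $1\to Z\to N\to H\to L\to1$.

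Let $P$ be an $L$-space and $A$ an algebra over~$P$. An \emph{action} of~$\cH$ on~$A$ is a pair of continuous homomorphisms $\alpha\colon H\to\Aut(A)$ and $u\colon N\to UM(A)$ with $\alpha_{\partial n}=\Ad u_n$ and $\alpha_h(u_n)=u_{c_h(n)}$, such that $\alpha$ induces the given action on~$P$.
\end{definition}

Actions of groups on~$A$ are also always required to induce the given action on~$P$. For $z\in Z$, the unitary~$u_z$ is central, so it belongs to $C(P,\T)$. This defines a continuous map from~$P$ to the discrete group~$\hat Z$, the \emph{central character} of the action. It is constant on orbits because these are connected.

Let $Z$ be a torus, with trivial $L$-action, and let $a\colon L^3\to Z$ be a normalised Borel cocycle. Let $N$ be the Polish group of Borel maps $L\to Z$ modulo null sets, with convergence in measure and the action $(g\cdot f)(x)=f(g^{-1}x)$. It contains~$Z$ as the constant maps. Define a Borel map $\beta\colon L^2\to N$ by
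\[
\beta(g,h)(ghx)=a(g,h,x)^{-1}.
\]
The cocycle identity for~$a$ says that $d\beta=a$. So $\beta$ is a cocycle with values in~$N/Z$, and $H=N/Z\times L$ is a group for the product
\[
(fZ,g)(f'Z,g')=\bigl(f\,(g\cdot f')\,\beta(g,g')Z,\;gg'\bigr).
\]
By \cite[Theorem~10]{Moore}, it has a Polish group topology that induces the product Borel structure and makes it a topological extension of~$L$ by~$N/Z$. Put $\partial f=(fZ,1)$ and $c_{(fZ,g)}(f')=g\cdot f'$. This is a crossed module extension of~$L$ by~$Z$, which we call~$\cH(a)$. If $Z$ is trivial, then $H=L$.

A continuous homomorphism $H\to G$ \emph{lifts paths} if each path $[0,1]\to G$ is the image of a path in~$H$. This holds for surjections with continuous local sections, and it is preserved by composition.

\begin{lemma}\label{lem:paths}
The homomorphism $H\to L$ in~$\cH(a)$ lifts paths.
\end{lemma}

\begin{proof}
We may assume $L\neq\{1\}$. Choose a probability measure equivalent to Haar measure and increasing Borel sets $L_t\subseteq L$ of measure $t\in[0,1]$. Metrise~$N$ by the mean distance. For $f\in N$, the maps equal to~$f$ on~$L_t$ and to~$1$ elsewhere form a path from~$1$ to~$f$. It stays in any ball around~$1$ that contains~$f$. Hence $N$ and~$N/Z$ are path connected and locally path connected. So the cosets of~$N/Z$ in~$H$ are path connected and equi-locally path connected. For an open continuous surjection from a complete metric space with such fibres, all paths lift by Michael's selection theorem \cite[Theorem~1.2]{Michael}, applied with $n=0$.
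\end{proof}

\subsection{From anomalous actions to strict actions}

The following notion is familiar for discrete groups, see~\cite{Jones}. Related lifting obstructions are described through crossed modules in~\cite{GIP}.

\begin{definition}
An \emph{anomalous action} of~$L$ on~$A$ consists of Borel maps $\alpha\colon L\to\Aut(A)$ and $w\colon L^2\to UM(A)$, such that $\alpha_g$ induces $p\mapsto gp$ on~$P$ and $\alpha_g\alpha_h=\Ad w(g,h)\circ\alpha_{gh}$. Its \emph{anomaly} is the cocycle $o\colon L^3\to C(P,\T)$ given by
\begin{equation}\label{eq:anomaly}
\alpha_g(w(h,k))\,w(g,hk)=o(g,h,k)\,w(g,h)\,w(gh,k).
\end{equation}
\end{definition}

Multiplying~$w$ by a Borel map $b\colon L^2\to C(P,\T)$ multiplies~$o$ by~$db$.

\begin{proposition}\label{pro:strict}
Let $\chi\in\hat Z$. If a stable algebra~$A$ has an anomalous action with anomaly $\chi\circ a$, then $\cH(a)$ acts on~$A$ with central character~$\chi$.
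\end{proposition}

\begin{proof}
We use the Hilbert $A$-module $L^2(L,A)$ for a left Haar measure, as in~\cite{PR}. For $f\in N$, let $u_f$ be multiplication by $\chi\circ f$. This is a strictly continuous unitary representation of~$N$. On bounded Borel functions of compact support, put
\[
(T_g\xi)(gx)=w(g,x)^*\alpha_g(\xi(x)).
\]
Then $\langle T_g\xi,T_g\eta\rangle=\alpha_g(\langle\xi,\eta\rangle)$, and $T_g$ extends to a bijective isometry of $L^2(L,A)$. Conjugation by~$T_g$ is an automorphism of $\K(L^2(L,A))$ that induces $p\mapsto gp$. It sends $|\xi\rangle\langle\eta|$ to $|T_g\xi\rangle\langle T_g\eta|$. We have $T_gu_f=u_{g\cdot f}T_g$, and \eqref{eq:anomaly} gives
\begin{align*}
(T_gT_h\xi)(ghx)&=w(g,hx)^*\alpha_g(w(h,x))^*\,\alpha_g\alpha_h(\xi(x))\\
&=\chi(a(g,h,x))^{-1}\,w(gh,x)^*\alpha_{gh}(\xi(x))\,w(g,h)^*.
\end{align*}
That is, $T_gT_h\xi=(u_{\beta(g,h)}T_{gh}\xi)\,w(g,h)^*$. The unitary on the right cancels in rank-one operators. Hence $(fZ,g)\mapsto\Ad(u_fT_g)$ is a well-defined homomorphism on~$H$. It is Borel by Fubini's Theorem and therefore continuous. Together with~$u$, it is an action of~$\cH(a)$ with central character~$\chi$. Finally, $\K(L^2(L,A))\cong A$ over~$P$ because $A$ is stable.
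\end{proof}

\section{Equivariant Brauer groups for crossed modules}

Let $\cH$ be any extension of~$L$ by a compact group~$Z$.

\begin{definition}
An \emph{equivalence} from an action $(A,\alpha,u)$ to an action $(A',\alpha',u')$ is a $C_0(P)$-linear $A',A$-imprimitivity bimodule with a continuous action~$T$ of~$H$ that is compatible with $\alpha'$ and~$\alpha$ and satisfies $T_{\partial n}\xi=u'_n\xi u_n^*$. The \emph{equivariant Brauer group} $\Br_\cH(P)$ is the set of equivalence classes of actions on algebras over~$P$, with the tensor product over~$P$. The \emph{equivariant Picard group} $\Pic_\cH(P)$ consists of the isomorphism classes of self-equivalences of~$C_0(P)$, with $u=1$.
\end{definition}

For $\cH=(1\to L)$, we get the group $\Br_L(P)$ of~\cite{CKRW} and the group $\Pic_L(P)$ of equivariant Hermitian line bundles. Actions of~$L$ are the same as actions of~$\cH$ with $u=1$. The central character is additive under tensor products and invariant under equivalence.

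\begin{proposition}\label{pro:inflation}
The monoid $\Br_\cH(P)$ is a group. The classes with trivial central character form a subgroup isomorphic to $\Br_L(P)$, and $\Pic_\cH(P)=\Pic_L(P)$.
\end{proposition}

\begin{proof}
In an equivalence between two actions with $u=1$, the action~$T$ factors through~$L$. So $\Br_L(P)$ embeds into $\Br_\cH(P)$, and the Picard groups agree.

Let $(A,\alpha,u)$ have trivial central character, so that $u_n$ depends only on~$\partial n$. Consider the bounded Borel functions $\xi\colon H\to A$ with $\xi(\partial(n)x)=u_n\xi(x)$ that are supported over a compact subset of~$L$. Let $F$ be their completion for the inner product $\int_L\xi^*\eta$. A Borel section $L\to H$ identifies~$F$ with $L^2(L,A)$. The formula $(T_h\xi)(x)=\alpha_h(\xi(h^{-1}x))$ defines an isometric action of~$H$ on~$F$, which is Borel and hence continuous. It satisfies $T_{\partial n}\xi=\xi u_n^*$. So $\Ad T$ factors through~$L$, and $F$ is an equivalence from $(A,\alpha,u)$ to an action of~$L$ on~$\K(F)$.

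The tensor product of any action with its complex conjugate has trivial central character. So it lies in the group $\Br_L(P)$, and inverses exist.
\end{proof}

We also need the non-equivariant theory, see \cite{RW}, \cite[Lemma~3.3]{MP} and~\cite{BGR}. An equivalence $A\to A'$ between algebras over~$P$ exists if and only if $\delta(A)=\delta(A')$. Two equivalences differ by a Hermitian line bundle, which is unique up to isomorphism. Two isomorphisms between equivalences differ by a function in $C(P,\T)$. If $A$ and~$A'$ are stable, any equivalence is isomorphic to one given by a $C_0(P)$-linear isomorphism $A\to A'$.

A stable algebra over~$P$ corresponds to a principal bundle $Q\to P$ for the projective unitary group $PU=U/\T=\Aut(\K)$, with fibres $Q_p=\mathrm{Iso}(\K,A_p)$. A continuous group action on the algebra gives a continuous action on~$Q$ by bundle automorphisms.

\section{Lifting actions of compact groups}

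\subsection{The twisted lifting obstruction}

Let $L=R\times S$, where $R$ is a contractible Lie group and $S$ is a compact, simply connected Lie group. Let $P$ be an $L$-space. The group~$S$ is $2$-connected. So $H^3(S)$ is free, and covering theory and the Leray spectral sequence give the following facts:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} a continuous function $L^k\times P\to\T$ that is~$1$ on $\{1\}\times P$ is $\e(\psi)$ for a unique continuous real function~$\psi$ vanishing there;
\item\label{T2} any line bundle on $L^k\times P$ is isomorphic to a pull-back from~$P$;
\item\label{T3} a class in $H^3(L\times P)$ is determined by its restrictions to $\{1\}\times P$ and to the subspaces $S\times\{p\}$.
\end{enumerate}

The \emph{level} of~$A$ at~$p$ is the pull-back of~$\delta(A)$ along $S\to P$, $g\mapsto gp$. It is locally constant in~$p$ because $S$ is compact. So $P$ splits into open invariant subsets on which the level is constant.

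Fix $\ell\in H^3(S)$ and a stable algebra~$B$ over~$S$ with $\delta(B)=\ell$. We denote equivalences over a space by their fibres. By \ref{T3} and~\ref{T2}, and since $H^2(S)=0$, there are an equivalence and an isomorphism
\begin{gather*}
M_{g,h}\colon B_g\otimes B_h\to B_{gh},\\
v_{g,h,k}\colon M_{g,hk}\circ(1\otimes M_{h,k})\Rightarrow M_{gh,k}\circ(M_{g,h}\otimes1)
\end{gather*}
over $S\times S$ and $S\times S\times S$, respectively. We pull these back along $L\to S$. A \emph{pre-action} on~$A$ consists of an equivalence and an isomorphism
\begin{gather*}
E_{g,p}\colon B_g\otimes A_p\to A_{gp},\\
\omega_{g,h,p}\colon E_{g,hp}\circ(1\otimes E_{h,p})\Rightarrow E_{gh,p}\circ(M_{g,h}\otimes1)
\end{gather*}
over $L\times P$ and $L^2\times P$. Each bracketing of $ghkp$ gives an equivalence $B_g\otimes B_h\otimes B_k\otimes A_p\to A_{ghkp}$. There are two composite isomorphisms
\begin{gather}
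g(h(kp))\overset{\omega}{\Longrightarrow}g((hk)p)\overset{\omega}{\Longrightarrow}(g(hk))p\overset{v}{\Longrightarrow}((gh)k)p,\label{eq:route1}\\
g(h(kp))\overset{\omega}{\Longrightarrow}(gh)(kp)\overset{\omega}{\Longrightarrow}((gh)k)p.\label{eq:route2}
\end{gather}
The first is $D$ times the second for a continuous function $D\colon L^3\times P\to\T$, the \emph{defect}. We view it as a cochain by letting $D(g,h,k)$ be the function $ghkp\mapsto D(g,h,k,p)$. The pair $(M,v)$ is itself a pre-action of~$S$ on~$B$. We call $(B,M,v)$ \emph{multiplicative} if its defect is~$1$. This is a multiplicative gerbe~\cite{CJMSW} in the language of algebras.

We now trivialise $B$ and~$M$ in a Borel way. Partition~$S$ into finitely many Borel sets, each contained in an open set over which we fix an equivalence $\C\to B$. These equivalences turn~$M$ into line bundles on open subsets of $S\times S$. Partition $S\times S$ into countably many Borel sets, such that on each of them $g$, $h$ and~$gh$ stay in fixed pieces of~$S$ and the relevant line bundle is trivialised on an open neighbourhood. Then $v$ becomes a Borel function $v_0\colon S\times S\times S\to\T$. Since line bundles have Borel unit sections, other choices change~$v_0$ by the coboundary of a Borel cochain.

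\begin{lemma}\label{lem:Borel}
The defect of $(M,v)$ is~$dv_0$, as a function of four variables in~$S$. A pre-action with defect~$D$ on a stable algebra~$A$ gives an anomalous action with anomaly~$v_0^{-1}D$.
\end{lemma}

\begin{proof}
For $(M,v)$, the composites \eqref{eq:route1} and~\eqref{eq:route2} become the scalars
\[
v_0(h,k,p)\,v_0(g,hk,p)\,v_0(g,h,k)\quad\text{and}\quad v_0(g,h,kp)\,v_0(gh,k,p).
\]
This proves the first claim.

Let $V\subseteq S$ be one of the open sets over which $B$ is trivialised. Over $R\times V\times P$, we get an equivalence $A_p\to A_{gp}$ between stable algebras. It comes from an isomorphism, that is, from a continuous map $R\times V\to\Aut(A)$. Using these maps on the pieces of the partition gives a Borel map $\alpha\colon L\to\Aut(A)$. The bimodule~$E_g$ is now~$A$ with the right action twisted by~$\alpha_g$. So $\omega$ is a product $x\cdot y=x\alpha_g(y)w(g,h)$ for unitaries $w(g,h)$ with $\alpha_g\alpha_h=\Ad w(g,h)\circ\alpha_{gh}$. The map~$w$ is strictly continuous over each piece of $S\times S$ and hence Borel. Expanding both sides shows that $x\cdot(y\cdot z)=o(g,h,k)\,(x\cdot y)\cdot z$ with $o$ as in~\eqref{eq:anomaly}. Thus $D=v_0\,o$.
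\end{proof}

The next lemma is well known for gerbes, compare \cite{CJMSW,SP}.

\begin{lemma}\label{lem:multiplicative}
For each $\ell\in H^3(S)$, there is a multiplicative triple with $\delta(B)=\ell$. It is unique up to transport along an equivalence of~$B$ and an isomorphism of~$M$.
\end{lemma}

\begin{proof}
A continuous $\T$-valued cocycle on~$S$ of degree $3$ or~$4$ is $\e(\rho)$ for a continuous real cochain~$\rho$, and $d\rho$ is a constant integer. In degree~$4$, evaluation at the identity gives $d\rho=0$. In degree~$3$, it gives $d\rho=\rho(1,1,1)$, and we subtract this integer from~$\rho$. Averaging over~$S$ now shows that $\rho=d\kappa$ for a continuous cochain~$\kappa$.

The defect~$dv_0$ of $(M,v)$ is a continuous $4$-cocycle, so it is $\e(d\kappa)$. Replacing~$v$ by $\e(-\kappa)v$ makes the triple multiplicative. Given two multiplicative triples, we may arrange $B=B'$ and then $M=M'$, because $H^2(S\times S)=0$. Then $v'/v$ is a continuous $3$-cocycle and hence a coboundary. So an automorphism of~$M$ carries $v$ to~$v'$.
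\end{proof}

For a multiplicative triple, $v_0^{-1}$ is a Borel cocycle whose class depends only on~$\ell$. This class is additive in~$\ell$ because tensor products of multiplicative triples are multiplicative. Choosing normalised representatives on a basis of~$H^3(S)$, we get normalised Borel cocycles~$a_\ell$ in these classes with $a_{\ell+\ell'}=a_\ell a_{\ell'}$. We regard them as cocycles on~$L$.

\begin{proposition}\label{pro:obstruction}
Each algebra~$A$ over~$P$ of constant level~$\ell$ has a class $\ob(A)\in\Hc^3(L,C(P,\R))$ with the following properties.
\begin{enumerate}
\item It depends only on~$\delta(A)$ and is additive. It is natural for equivariant maps $P'\to P$ and for homomorphisms of contractible Lie groups $R'\to R$.
\item If $A$ is stable and $\psi$ represents~$\ob(A)$, then $A$ has an anomalous action with anomaly $a_\ell\cdot\e(\psi)$.
\end{enumerate}
\end{proposition}

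\begin{proof}
Fix a multiplicative triple for~$\ell$. An equivalence~$E$ exists by~\ref{T3}. By~\ref{T2}, the source and target of~$\omega$ differ by a line bundle pulled back from~$P$, which we may compute at $g=h=1$. Tensoring~$E$ with a line bundle~$\lambda$ on~$P$ changes the source there by~$\lambda^2$ and the target by~$\lambda$. Hence $\omega$ exists for exactly one isomorphism class of~$E$.

Transport along equivalences and isomorphisms does not change the defect~$D$. So we may assume that $A$ is stable, and then $D$ is a cocycle by Lemma~\ref{lem:Borel}. The cocycle identity forces $D(1,1,1)=1$. By~\ref{T1}, $D=\e(\psi)$ for a unique continuous~$\psi$ with $\psi(1,1,1)=0$, and $d\psi=0$. Put $\ob(A)=[\psi]$.

Any other choice for~$\omega$ is $b\omega$ with a continuous function $b\colon L^2\times P\to\T$. After transport along the automorphism of~$E$ given by a suitable function on~$P$, we have $b(1,1,p)=1$ for all~$p$. Then $b=\e(\kappa)$, and $\psi$ changes by~$d\kappa$. With Lemma~\ref{lem:multiplicative}, this shows that $\ob(A)$ depends only on~$\delta(A)$. Defects multiply under tensor products and commute with pull-backs, which gives~(a). Statement~(b) follows from Lemma~\ref{lem:Borel}, since an anomaly may be changed by any Borel coboundary.
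\end{proof}

We use two standard facts about the continuous cohomology of a Fr\'echet module~$V$, see \cite[Chapter~III]{Guichardet}. Inflation is an isomorphism $\Hc^k(R,V^S)\cong\Hc^k(R\times S,V)$. The van Est isomorphism identifies $\Hc^k(R,V)$, naturally in $R$ and~$V$, with the cohomology of the Lie algebra of~$R$ with values in the smooth vectors~$V^\infty$. The next lemma uses the averaging idea of \cite[Proposition~4.1]{MP}.

\begin{lemma}\label{lem:cohomology}
Let $K$ be a compact connected Lie group with universal cover $\tilde K=\R^n\times S$, and let $V$ be a Fr\'echet module for $K\times\R^m$. The canonical map
\[
\Hc^k(\R^{n+m},V^K)\to\Hc^k(\R^{n+m}\times S,V)
\]
is an isomorphism. In particular, for a $K$-space~$P$, the alternating multilinear cocycles give $\Hc^k(\tilde K,C(P,\R))\cong C(P/K,\Omega^k\R^n)$.
\end{lemma}

\begin{proof}
The target is $\Hc^k(\R^{n+m},V^S)$, and $\R^n$ acts on~$V^S$ through a torus. Averaging over a fundamental domain is an equivariant projection $V^S\to V^K$. The action of a central element on cochains is chain homotopic to the identity, by a homotopy that depends continuously on the element. Integrating these homotopies shows that the projection acts identically on cohomology. So its kernel has no cohomology. The last claim is the van Est isomorphism for the trivial module $C(P/K,\R)$.
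\end{proof}

\subsection{Existence and classification of liftings}

Let $K$ be as in Lemma~\ref{lem:cohomology} and $L=\tilde K$. Put $\Gamma=H^3(K)/\text{torsion}$ and $Z=\hat\Gamma$. For an algebra~$A$ over a $K$-space~$P$, let $\gamma_A(p)\in\Gamma$ be the pull-back of~$\delta(A)$ along $K\to P$, $g\mapsto gp$. The function~$\gamma_A$ is locally constant and hence $K$-invariant.

Let $K$ act on itself by left translation. An algebra~$A$ over~$K$ has constant level, and $\ob(A)\in\Omega^3\R^n$. Both are additive in~$\delta(A)$ and lie in torsion-free groups. So they define homomorphisms
\[
\Gamma\to H^3(S),\quad\gamma\mapsto\ell(\gamma),\qquad\qquad
\Gamma\to\Omega^3\R^n,\quad\gamma\mapsto\xi_\gamma.
\]
Hence there is a normalised Borel cocycle $a_K\colon\tilde K^3\to Z$ with
\[
\gamma\circ a_K=a_{\ell(\gamma)}\cdot\e(\xi_\gamma)\qquad\text{for all }\gamma\in\Gamma=\hat Z.
\]
We define $\cH_K=\cH(a_K)$.

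\begin{lemma}\label{lem:torsion}
Let an extension of~$\tilde K$ by a compact group act on an algebra~$A$ over~$K$ with trivial central character. Then $\delta(A)$ is torsion.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:inflation}, $\tilde K$ acts on the stabilisation of~$A$ and hence on its $PU$-bundle~$Q$. A point of~$Q_1$ then gives an isomorphism $Q\cong\tilde K\times_{\pi_1(K)}PU$. So $Q$ has constant transition functions on a good cover. Lifting them to~$U$, we see that $\delta(A)$ comes from a $\T$-valued \v{C}ech cocycle with constant entries. These have constant logarithms, so $\delta(A)$ vanishes in real cohomology.
\end{proof}

\begin{theorem}\label{the:lift}
Let $K$ be a compact connected Lie group, $P$ a second countable, locally compact $K$-space, and $A$ a stable algebra over~$P$.
\begin{enumerate}
\item The action on~$P$ lifts to an action of~$\cH_K$ on~$A$.
\item Every such lifting has central character~$\gamma_A$.
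\item The action lifts to an action of~$\tilde K$ on~$A$ if and only if $\gamma_A=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Splitting~$A$ into a direct sum, we may assume that $\gamma_A$ is a constant~$\gamma$. Then $A$ has level~$\ell(\gamma)$. By Lemma~\ref{lem:cohomology}, $\ob(A)$ is a function $P/K\to\Omega^3\R^n$. Naturality for the orbit maps $K\to P$ shows that all its values are~$\xi_\gamma$. Proposition~\ref{pro:obstruction} gives an anomalous action with anomaly $\gamma\circ a_K$. Proposition~\ref{pro:strict} turns it into an action of~$\cH_K$ with central character~$\gamma$. This proves~(a).

For~(b), we may pull back along an orbit map and assume $P=K$. Take an action on~$A$ with central character $\chi\in\Gamma$. We have just constructed an action with central character~$-\chi$ on an algebra~$A'$ over~$K$ with $\gamma_{A'}=-\chi$. Lemma~\ref{lem:torsion} for the tensor product of $A$ and~$A'$ gives $\gamma_A=\chi$.

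Statement~(c) follows from (a), (b) and Proposition~\ref{pro:inflation} by stabilising.
\end{proof}

For simply connected~$K$ and sufficiently nice spaces, (c) may also be deduced from the classification of equivariant projective bundles in~\cite{AS}.

\begin{theorem}\label{the:minimal}
Let an extension of~$\tilde K$ by a compact group~$Z'$ act on every stable algebra over~$K$. Then $\dim Z'\ge\dim Z=\operatorname{rank}H^3(K)$.
\end{theorem}

\begin{proof}
Choose algebras over~$K$ whose classes form a basis of~$\Gamma$, and actions on them with central characters $\chi_i\in\widehat{Z'}$. Lemma~\ref{lem:torsion}, applied to tensor products of these actions and their conjugates, shows that the~$\chi_i$ are linearly independent over~$\Z$. The dimension of~$Z'$ is the rank of its dual.
\end{proof}

\begin{theorem}\label{the:sequence}
For $K$ and~$P$ as in Theorem~\ref{the:lift}, there is a natural exact sequence
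\begin{multline*}
0\to H^1(P/K)\to H^1(P)\to C(P/K,\Omega^1\R^n)\to\Pic_{\cH_K}(P)\to H^2(P)\\
\to C(P/K,\Omega^2\R^n)\to\Br_{\cH_K}(P)\xrightarrow{\delta}H^3(P)\to0.
\end{multline*}
In particular, $\Br_{\cH_K}(P)\cong H^3(P)$ if the centre of~$K$ has dimension at most one.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:lift}, $\delta$ is surjective and the classes in its kernel have trivial central character. By Proposition~\ref{pro:inflation}, we may therefore replace~$\cH_K$ by~$L=\tilde K$ in the rest of the sequence. From here on we follow the proof of \cite[Theorem~4.4]{MP}. We use Lemma~\ref{lem:cohomology} to identify $C(P/K,\Omega^k\R^n)$ with cohomology, and we work with normalised continuous cochains.

The group $\Br_L(P)$ may be computed with actions by equivalences, see \cite[Theorem~5.3]{BMZ} and \cite[Section~3]{MP}. So a class in $\ker\delta$ is given by a line bundle on $L\times P$, trivialised over $\{1\}\times P$, with a unital associative multiplication. By \ref{T1} and~\ref{T2}, this amounts to $\e(\varphi)$ for a $2$-cocycle~$\varphi$ with values in $C(P,\R)$. The class is trivial exactly when there are a line bundle~$\lambda$ on~$P$ and a continuous family of unitaries $V_{g,p}\colon\lambda_p\to\lambda_{gp}$ with
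\[
V_1=\id,\qquad V_gV_h=\e(\varphi(g,h))\,V_{gh}.
\]
Again by \ref{T1} and~\ref{T2}, every~$\lambda$ has such a family for some~$\varphi$. It is unique up to a factor~$\e(\kappa)$, which changes~$\varphi$ by~$d\kappa$. This defines the map $[\lambda]\mapsto[\varphi]$ and proves exactness at $\Br_{\cH_K}(P)$, $C(P/K,\Omega^2\R^n)$ and~$H^2(P)$.

The equivariant structures on the trivial line bundle are the $\e(\kappa)$ with $d\kappa=0$. Such a structure is trivial exactly when $\e(\kappa)=df$ for some $f\in C(P,\T)$. Conversely, each~$f$ determines such a~$\kappa$ by~\ref{T1}. Since $H^1(P)=C(P,\T)/\e(C(P,\R))$, this defines the map $[f]\mapsto[\kappa]$ and proves exactness at $\Pic_{\cH_K}(P)$ and $C(P/K,\Omega^1\R^n)$. The class~$[\kappa]$ vanishes if and only if $[f]$ has an invariant representative. Finally, a continuous logarithm of an invariant function is invariant because the orbits are connected. This gives exactness at the first two places.
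\end{proof}

\begin{remark}
For $K=\T^n$, the cocycle~$a_K$ is the image of $t_1\wedge t_2\wedge t_3$ under a homomorphism $\Lambda^3\R^n\to Z$. Pre-actions with trilinear defect are then the weak actions of \cite[Theorem~4.3]{MP}. We have not used the description of the possible obstructions in \cite[Theorem~5.2]{MP}, where a factor~$6$ appears to be missing. A cocycle $U(k\wedge l\wedge m)$ on~$\Z^3$ takes the value $U(e_1\wedge e_2\wedge e_3)^6$ on the fundamental class, so it can be a coboundary without being identically~$1$.
\end{remark}

\section{Actions that do not lift}

Let $G$ be a connected Lie group with a maximal compact subgroup~$K$, and put $m(G)=\dim G/K$. By Iwasawa's theorem~\cite{Iwasawa}, $K$ is connected and there are one-parameter subgroups $y_1,\dots,y_m$, $m=m(G)$, such that $(t,k)\mapsto y_1(t_1)\dotsm y_m(t_m)k$ is a homeomorphism $\R^m\times K\to G$. Taking inverses gives a similar decomposition with $K$ on the left. We fix a right invariant Riemannian metric on~$G$. Its closed balls are compact.

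\begin{lemma}\label{lem:subgroup}
If $m(G)\ge3$, then $G$ has a closed connected subgroup~$G'$ with $m(G')=3$.
\end{lemma}

\begin{proof}
It suffices to show that any non-trivial connected Lie group~$G$ has a proper, closed, connected subgroup~$G'$ with $m(G)-m(G')\in\{0,1\}$.

If $G$ is solvable, it maps onto~$\T$. Let $G'$ be the identity component of the kernel. Otherwise, $G$ maps onto a simple Lie group with trivial centre. Let $\bar K\bar A\bar N$ be its Iwasawa decomposition. Then $\bar K$ is compact and non-trivial, and its centre has dimension at most one. Let $G'$ be the identity component of the preimage of~$\bar A\bar N$. In both cases, $G/G'$ is a connected covering space of $\T$ or~$\bar K$. So it is homeomorphic to a connected Lie group~$J$ with $\dim J>0$ and $m(J)\le1$.

For a connected Lie group, $\dim-m$ is the top degree of its homology with coefficients in~$\Z/2$. These top degrees add in the Serre spectral sequence of $G'\to G\to G/G'$, whose coefficients are constant because $G'$ is connected. Hence $m(G)=m(G')+m(J)$.
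\end{proof}

Assume now that \eqref{eq:condition} fails. If $m(G)\ge3$, put $X=\R^3$. If $m(G)=2$ and $\pi_1(G)$ is infinite, put $X=\R^2\times\R/\Z$. Fix a small closed ball $\Delta\subseteq X$.

\begin{lemma}\label{lem:surfaces}
There are one-parameter subgroups $y_1,y_2,y_3$ of~$G$ such that $y(t)=y_1(t_1)y_2(t_2)y_3(t_3)$ defines a map $X\to G$ with the following property. For each $j\ge1$, there are a ball or solid torus $Y_j\subseteq X$ and a continuous map $\rho_j\colon G\to X$ such that:
\begin{enumerate}
\item $C_j=\rho_j^{-1}(\Delta)$ is compact and has distance at least~$j$ from $y(\partial Y_j)$;
\item $\rho_j\circ y\colon(Y_j,\partial Y_j)\to(X,X\setminus\Delta)$ has non-zero degree.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $m(G)=2$, and take $y_1,y_2$ from Iwasawa's theorem. Since $\pi_1(K)$ is infinite, there are homomorphisms $y_3\colon\R/\Z\to K$ and $\chi\colon K\to\R/\Z$ with non-trivial composite. Put $\rho(y_1(t_1)y_2(t_2)k)=(t_1,t_2,\chi(k))$. Both $y$ and~$\rho$ are proper, and $\rho\circ y$ is a finite covering. So we may take $\rho_j=\rho$ and let $Y_j$ be the product of a large disc with~$\R/\Z$.

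Now let $m(G)\ge3$. Take $G'$ from Lemma~\ref{lem:subgroup} and decompose it as $K'\cdot y(\R^3)$ with $K'$ maximal compact. This identifies $K'\backslash G'$ with~$X$, so $G'$ acts properly on~$X$ from the right. The associated bundle over~$G/G'$ with fibre~$\R^3$ has a section through any given point. Thus there is a continuous map $\rho\colon G\to X$ with $\rho(1)=0$ and $\rho(gg')=\rho(g)g'$ for $g'\in G'$. Then $\rho\circ y=\id$.

Let $G_j$ be the closed ball of radius~$j$ around~$1$. The ball of radius~$j$ around~$y(t)$ is $G_jy(t)$. By properness, its image $\rho(G_j)y(t)$ misses~$\Delta$ for large~$|t|$. Choose a ball~$Y_j$ containing~$\Delta$ such that this holds on~$\partial Y_j$. Choose $x_0\in X\setminus\Delta$ and $\lambda\in C_c(G,[0,1])$ with $\lambda=1$ on $G_jy(Y_j)$. Then $\rho_j=\lambda\rho+(1-\lambda)x_0$ satisfies (a) and~(b).
\end{proof}

The following estimate is in the spirit of Milnor's bound for the Euler number of a flat bundle~\cite{Milnor}.

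\begin{lemma}\label{lem:Chern}
Let $\Lambda$ be a principal $\T$-bundle over a closed oriented surface that is triangulated with $k$ triangles. For $a,b$ in a common triangle, let $t(a,b)\colon\Lambda_b\to\Lambda_a$ be an isomorphism, depending continuously on $(a,b)$. Assume that $t(a,a)=\id$ and that $t(a,b)t(b,c)\neq-t(a,c)$ for $a,b,c$ in a common triangle. Then the Chern number of~$\Lambda$ has absolute value at most~$2k$.
\end{lemma}

\begin{proof}
Write $t(a,b)t(b,c)=\tau(a,b,c)\,t(a,c)$ with $\tau(a,b,c)\in\T\setminus\{-1\}$. Order the vertices and choose $\xi(v)\in\Lambda_v$ for each vertex~$v$. On an edge $[v,v']$ with $v<v'$, put $\xi(a)=\exp(\mathrm{i}\lambda(a))\,t(a,v)\xi(v)$. Here $\lambda$ is affine, $\lambda(v)=0$, and $\lambda(v')\in[-\pi,\pi]$ is chosen to give the prescribed value at~$v'$. This is a section over the $1$-skeleton.

On the boundary of a triangle with vertices $v_0<v_1<v_2$, divide~$\xi$ by the section $a\mapsto t(a,v_0)\xi(v_0)$ of the whole triangle. On the two edges through~$v_0$, the quotient is $\exp(\mathrm{i}\lambda(a))$. On the third, it is a constant times $\exp(\mathrm{i}\lambda(a))\,\tau(a,v_1,v_0)$. So its argument changes by less than $3\pi+2\pi$, and its winding number has absolute value at most~$2$. The Chern number is a signed sum of these winding numbers.
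\end{proof}

\begin{theorem}\label{the:counterexample}
Let $G$ be a connected Lie group that violates~\eqref{eq:condition}. There is a second countable, locally compact $G$-space~$P$ with the following property. Let $H$ be any first countable topological group and $q\colon H\to G$ a continuous homomorphism that lifts paths. Then there is a stable algebra~$A$ over~$P$ such that the action of~$H$ on~$P$ does not lift to a continuous action on~$A$.
\end{theorem}

\begin{proof}
\emph{The space.} We use a function space of Bebutov type. Let $\Lip$ be the space of $1$-Lipschitz functions $G\to[0,\infty)$, with locally uniform convergence and the action $(g\cdot f)(x)=f(xg)$. It is second countable. The map $f\mapsto f(1)$ is proper by the Arzel\`a--Ascoli Theorem, so $\Lip$ is locally compact. With the data of Lemma~\ref{lem:surfaces}, put
\[
f_j(x)=\max\{0,\,j-\dist(x,C_j)\}\qquad\text{for }j\in\N=\{1,2,\dots\}.
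\]
Let $G$ act by left translation on $G\times\N$ and on its one-point compactification $(G\times\N)^+$. Define
\[
P=\{((g,j),g\cdot f_j)\mid g\in G,\ j\in\N\}\cup(\{\infty\}\times\Lip)\subseteq(G\times\N)^+\times\Lip.
\]
This subset is closed and invariant. We identify its first part with $G\times\N$, which is open in~$P$. The function $\nu(x,f)=f(1)$ on~$P$ is continuous and proper, and $\nu(g,j)=f_j(g)$. Hence $P_0=\nu^{-1}(0)$ is compact, and
\begin{equation}\label{eq:separation}
y(\partial Y_j)\times\{j\}\subseteq P_0,\qquad\nu=j\ \text{ on }C_j\times\{j\}.
\end{equation}

\emph{The algebra.} Lift $y_i|_{[0,1]}$ to a path~$\tilde y_i$ in~$H$. After a translation, it starts at~$1$. Extend it to a lifting of~$y_i$ on~$\R$ by $\tilde y_i(t+1)=\tilde y_i(t)\tilde y_i(1)$. Put $\tilde y(t)=\tilde y_1(t_1)\tilde y_2(t_2)\tilde y_3(t_3)$ for $t\in\R^3$, and $z=\tilde y_3(1)$. If $X=\R^2\times\R/\Z$, then $q(z)=1$, and the deck transformation $t_3\mapsto t_3+1$ multiplies~$\tilde y$ by~$z$ on the right. In both cases, $\tilde y(a)\tilde y(b)^{-1}$ is invariant under simultaneous deck transformations of $\R^3\to X$.

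Let $W_1\supseteq W_2\supseteq\dotsb$ be a neighbourhood base at $1\in H$. Triangulate the compact surface~$\partial Y_j$ so finely that
\begin{equation}\label{eq:fine}
\tilde y(a)\tilde y(b)^{-1}\in W_j\qquad\text{for $a,b$ in a common triangle.}
\end{equation}
Here and below, points in a common triangle are lifted to~$\R^3$ by lifting that triangle. Let $k_j$ be the number of triangles.

Choose a map~$\theta_j$ of degree $2k_j+1$ from~$X$ to the sphere~$\mathbb S^3$ that sends $X\setminus\Delta$ to the base point. Define $\theta\colon P\to\mathbb S^3$ by $\theta(g,j)=\theta_j(\rho_j(g))$, sending all other points to the base point. The compact sets $C_j\times\{j\}$ form a locally finite family by~\eqref{eq:separation}, so their union is closed in~$P$. It lies in the open set $G\times\N$, and $\theta$ is constant outside it. Hence $\theta$ is continuous.

Let $Q$ be the pull-back along~$\theta$ of the $PU$-bundle whose class generates $H^3(\mathbb S^3)$. Let $A$ be the associated stable algebra. A point in the fibre over the base point gives a section~$\sigma$ of~$Q$ over the neighbourhood $O=\{\nu<1\}$ of~$P_0$.

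\emph{A lower bound for a Chern number.} Suppose that the action lifts to~$A$. Then $H$ acts continuously on~$Q$. For $p,hp\in O$, define $\kappa(h,p)\in PU$ by $h\sigma(p)=\sigma(hp)\kappa(h,p)$. Choose a neighbourhood~$\mathcal U$ of $1\in PU$ and a continuous section $s\colon\mathcal U\to U$ with $s(1)=1$ and
\begin{equation}\label{eq:section}
s(x)s(x')\neq-s(xx')\qquad\text{whenever }x,x',xx'\in\mathcal U.
\end{equation}
Since $P_0$ is compact and $\kappa(1,p)=1$, there is~$j$ with $W_jP_0\subseteq O$ and $\kappa(W_j\times P_0)\subseteq\mathcal U$. Fix this~$j$.

Let $Q'$ be the pull-back of~$Q$ along $Y_j\to P$, $a\mapsto(y(a),j)$. Choose $\zeta\in Q_{(1,j)}$. If $X=\R^3$, put $V_r=1$ for $r\in\R$. Otherwise, $z\zeta$ lies in the same fibre as~$\zeta$, and we choose a one-parameter group~$(V_r)$ in~$U$ with $z\zeta=\zeta[V_1]$. In both cases, $a\mapsto\tilde y(a)\zeta[V_{-a_3}]$ is a well-defined section of~$Q'$ over~$Y_j$. For $a\in\R^3$ over~$\partial Y_j$, define $\Phi(a)\in PU$ by
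\[
\tilde y(a)\zeta=\sigma(y(a),j)\,\Phi(a).
\]
On~$\partial Y_j$, our section is~$\sigma$ times the map $\Psi(a)=\Phi(a)[V_{-a_3}]$. Let $\Lambda$ be the pull-back of $U\to PU$ along $\Psi\colon\partial Y_j\to PU$. Up to sign, its Chern number is the obstruction in $H^3(Y_j,\partial Y_j)\cong\Z$ to extending~$\sigma$ from~$\partial Y_j$ to a section of~$Q'$. By naturality, this obstruction is the degree of $\theta_j\circ\rho_j\circ y$. So the Chern number has absolute value at least $2k_j+1$.

\emph{An upper bound.} For $a,b$ in a common triangle, \eqref{eq:separation} and~\eqref{eq:fine} give
\[
\Phi(a)\Phi(b)^{-1}=\kappa\bigl(\tilde y(a)\tilde y(b)^{-1},(y(b),j)\bigr)\in\mathcal U.
\]
The fibre~$\Lambda_b$ consists of the unitaries~$x$ with $[x]=\Psi(b)$. So
\[
t(a,b)(x)=s\bigl(\Phi(a)\Phi(b)^{-1}\bigr)\,x\,V_{b_3-a_3}
\]
is an isomorphism $\Lambda_b\to\Lambda_a$. It does not depend on how the triangle is lifted. By~\eqref{eq:section}, these maps satisfy the assumptions of Lemma~\ref{lem:Chern}. So the Chern number has absolute value at most~$2k_j$, a contradiction.
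\end{proof}

\section{Crossed module actions and connected Lie groups}

We can now decide which groups have a lifting theorem like Theorem~\ref{the:lift}.

\begin{theorem}\label{the:classification}
Let $G$ be a connected Lie group with maximal compact subgroup~$K$. The following are equivalent:
\begin{enumerate}
\item There are a connected Lie group~$L$ mapping onto~$G$ and a crossed module extension~$\cH$ of~$L$ by a torus, such that $H\to L$ lifts paths and $\cH$ acts on every stable algebra over every $G$-space~$P$.
\item There is a first countable topological group~$H$ with a continuous homomorphism $H\to G$ that lifts paths, such that $H$ acts continuously on every stable algebra over every $G$-space~$P$.
\item Either $\dim G/K\le1$, or $\dim G/K=2$ and $\pi_1(G)$ is finite.
\end{enumerate}
Condition~\textup{(b)} holds with a Lie group~$H$ if and only if \textup{(c)} holds and $K$ is a torus.
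\end{theorem}

\begin{proof}
Clearly, (a) implies~(b). Theorem~\ref{the:counterexample} shows that (b) implies~(c).

Assume~(c), and let $\tilde K=\R^n\times S$. It suffices to find a contractible Lie group~$R$ and a surjection $L=R\times S\to G$ such that $\ob(A)=0$ for all algebras of constant level over $G$-spaces. Indeed, let $Z$ be the dual of~$H^3(S)$ and define $a\colon L^3\to Z$ by $\ell\circ a=a_\ell$. Split~$P$ according to the level. Then Lemma~\ref{lem:paths} and Propositions \ref{pro:obstruction} and~\ref{pro:strict} show that $\cH(a)$ satisfies~(a). To find~$R$, split the Lie algebra of~$G$ as $\mathfrak k\oplus\mathfrak p$ with a $K$-invariant subspace~$\mathfrak p$.

Let $\dim\mathfrak p=2$ and let $\pi_1(G)$ be finite. Then $K$ is semisimple, so it acts trivially on~$\mathfrak p$. Thus $\mathfrak p$ is the centraliser of~$\mathfrak k$ and hence a subalgebra. The universal cover of~$G$ is $R\times S$ with a contractible group~$R$ of dimension two. So $\Hc^3(L,C(P,\R))=0$ by the van Est isomorphism.

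Let $\dim\mathfrak p\le1$. Then $K$ acts trivially on~$\mathfrak p$, so $G$ is a quotient of $K\times\R$. We use the nilpotent group $R_n=\R^n\oplus\Lambda^2\R^n$ from~\cite{MP}, with the product
\[
(t,\eta)(t',\eta')=(t+t',\eta+\eta'+t\wedge t').
\]
Put $R=R_n\times\R$. By naturality and Lemma~\ref{lem:cohomology}, $\ob(A)$ comes from a class in $\Hc^3(\R^{n+1},V^K)$, where $V=C(P,\R)$. Let $x_1,\dots,x_n,\tau$ be the coordinate forms on~$\R^{n+1}$. We may write a Lie algebra cocycle for this class as
\[
\varphi=\sum_{i<j}x_i\wedge x_j\wedge\eta_{ij},\qquad
\eta_{ij}=w_{ij}\,\tau+\sum_{k>j}w_{ijk}\,x_k,
\]
with smooth vectors $w_{ij},w_{ijk}\in V^K$. Only the last factor of~$\R^{n+1}$ acts non-trivially on~$V^K$. So $d\varphi=0$ says that the~$w_{ijk}$ are invariant, and then each~$\eta_{ij}$ is closed. On the Lie algebra of~$R_n$, we have $x_i\wedge x_j=d\vartheta_{ij}$ for scalar $1$-forms~$\vartheta_{ij}$. So $\varphi$ pulls back to the coboundary of $\sum\vartheta_{ij}\wedge\eta_{ij}$, and $\ob(A)=0$. This proves~(a).

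If $K$ is a torus, then $S$ and~$Z$ are trivial, so $H=L$ is a Lie group. Conversely, let a Lie group~$H$ satisfy~(b). Its identity component maps onto~$G$. By Levi's theorem, $S\to G$ lifts to a homomorphism $S\to H$. So $S$ acts on the $PU$-bundle of every stable algebra over $P=G$. An orbit map trivialises the pull-back of this bundle to~$S$. Hence $H^3(G)\to H^3(S)$ vanishes. But $G$ is homotopy equivalent to~$K$, which has the same rational cohomology as its finite cover $\T^n\times S$. So $H^3(S)=0$, which forces $S=\{1\}$.
\end{proof}

In particular, for $n\ge3$ the lifting theorem of~\cite{MP} does not extend to all actions of~$\R^n$, even if the crossed module is enlarged as in~(b). We finish by showing why the space in Theorem~\ref{the:counterexample} had to be non-compact.

\begin{proposition}\label{pro:compact_spectrum}
For every connected Lie group~$G$, there is a Polish group~$H$ with a continuous homomorphism $H\to G$ that lifts paths, such that $H$ acts on every stable algebra over every compact metrisable $G$-space.
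\end{proposition}

\begin{proof}
Let $\Xi$ be the countable power of the compact $G$-space $\{f\in\Lip\mid f\le1\}$. If $P$ is compact, then countably many smooth vectors $f\in C(P,\R)$ separate points. After scaling them and adding constants, the maps $p\mapsto(x\mapsto f(xp))$ embed~$P$ equivariantly into~$\Xi$.

Fix a countable base of~$\Xi$. By continuity of \v{C}ech cohomology, any class in~$H^3(P)$ extends to a finite union $F\supseteq P$ of closures of basic open sets. So it extends to the closed invariant set $\bigcap_{g\in G}gF\supseteq P$. There are countably many such sets, and each has countable cohomology. So there are countably many stable algebras~$A_i$ over compact $G$-spaces, such that every algebra in question is the restriction of some~$A_i$ to a closed invariant subset.

Let $H\subseteq G\times\prod_i\Aut(A_i)$ be the closed subgroup of all $(g,(\alpha_i))$ where each~$\alpha_i$ induces~$g$ on the spectrum. It acts on all these restrictions. Since $G$ is connected, paths in~$G$ lift to each $\Aut(A_i)$ by the covering homotopy theorem for principal bundles. So $H\to G$ lifts paths.
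\end{proof}

\end{document}
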